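\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\io}{\iota}
\newcommand{\vp}{\varphi}
\newcommand{\eit}{\tilde e_i}
\newcommand{\fit}{\tilde f_i}
\newcommand{\kp}{k^{(+)}}
\newcommand{\km}{k^{(-)}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Polyhedral Realization\\[3pt]
Theorem for $B(\infty)$}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Kashiwara's crystal $B(\infty)$ indexes the global basis of the negative
half $U_q^-(\g)$ of a quantized Kac--Moody algebra \cite{K1}. Coordinates
on it are provided by the embeddings $\Psi_\io$ of \cite{K2}, one for each
suitable infinite sequence of indices $\io$. They take values in a lattice
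$\ZZ^\infty$, on which a crystal operator changes one coordinate by one.
Nakashima and Zelevinsky \cite{NZ} determined the image under a positivity
assumption on $\io$. They generated a set $\Xi_\io$ of linear forms from
the coordinates by means of piecewise-linear transformations $S_k$, and
proved that the image is the set $\Sigma_\io$ of lattice points at which
all these forms are nonnegative.

Their theorem underlies explicit descriptions of $B(\infty)$ such as those
in \cite{H} and \cite{KN}. It has analogues for highest weight crystals
\cite{N} and for generalized Kac--Moody algebras \cite{S}. In finite type,
other systems of inequalities were obtained by different methods in
\cite{L} and \cite{BZ}.

The proof in \cite{NZ} takes about a page and has three steps. One estimate
shows that $\Sigma_\io$ is stable under the operators $\fit$. A second
estimate shows that it is stable under the $\eit$. A descent to the origin
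then finishes the argument. Each estimate computes the increment of a form
$\vp$ along an edge of the crystal graph, separates two cases by its sign,
and absorbs the unfavorable case into a strict inequality between integers.
Kanakubo's variant of the theorem \cite[Theorem 2.6]{Ka} is proved by a
modification of the same argument.

In this paper we show that neither estimate is needed. If an edge is
parallel to the $k$-th axis, then $S_k\vp$ is constant on it, and lies below
$\vp$ at both of its ends. So if $\vec u$ and $\vec v$ are the ends, in
either order, and $\vec u\in\Sigma_\io$, then
\[
\vp(\vec v)\ \geq\ (S_k\vp)(\vec v)\ =\ (S_k\vp)(\vec u)\ \geq\ 0 .
\]
This line does not see the direction of the edge. It shows at once that
$\Sigma_\io$ is a union of connected components of the crystal graph. The
short descent, which we keep from \cite{NZ}, shows that there is only one.

Section 2 recalls the Kashiwara embedding. Section 3 states the theorem in
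its original generality and proves it. In Section 4 the same line is applied
to Nakashima's theorem on $B(\lambda)$.

The closest earlier idea known to us is due to Joseph
\cite[\S\S1.6--1.7]{J}. He obtains invariance of the maximum of a family of
linear functions by dominating each of them by a member of the family that
does not involve the coordinate on which the crystal operator acts. His
families are different ones, built for this purpose, and for them the
domination is a difficult theorem. What we add is that for the original
family $\Xi_\io$ the required form is $S_k\vp$ itself, and that the
positivity assumption is exactly what makes it independent of the $k$-th
coordinate. No result of \cite{J} is used.

\section{Preliminaries on Crystals}

This section contains only the material needed to define $\Psi_\io$.
The notation is that of \cite{NZ}.

\subsection{The crystal $\ZZ^\infty_\io$}

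Let $\g$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$
and simple coroots $h_i$, indexed by a finite set $I$. Fix a sequence
$\io=(\dots,i_2,i_1)$ in $I$ such that
\begin{equation}\label{seq}
i_k\neq i_{k+1}\ \text{ for all $k$, and each $i\in I$ occurs infinitely
often.}
\end{equation}
Let $\ZZ^\infty\subset\QQ^\infty$ be the sets of finitely supported
sequences $\vec x=(\dots,x_2,x_1)$ of integers and of rationals, and let
$\vec\delta_k$ be the $k$-th unit vector. Put
\begin{equation}\label{sigma}
\sigma_k(\vec x)=x_k+\sum_{j>k}\langle h_{i_k},\alpha_{i_j}\rangle x_j,
\qquad
\sigma^{(i)}(\vec x)=\max_{k:\,i_k=i}\sigma_k(\vec x),
\end{equation}
and let $M^{(i)}(\vec x)$ be the set of those $k$ with $i_k=i$ at which the
maximum is attained. As $\sigma_k(\vec x)=0$ for large $k$, this set has a
largest element exactly when $\sigma^{(i)}(\vec x)>0$. The operators of the
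crystal $\ZZ^\infty_\io$ are
\[
\fit\vec x=\vec x+\vec\delta_{\min M^{(i)}(\vec x)},\qquad
\eit\vec x=\vec x-\vec\delta_{\max M^{(i)}(\vec x)}
\quad\text{if }\sigma^{(i)}(\vec x)>0 .
\]
If $\sigma^{(i)}(\vec x)=0$, then $\eit\vec x$ is the formal symbol $0$,
which is distinct from the origin $\vec 0$.

As in every crystal, $\vec y=\fit\vec x$ is equivalent to
$\vec x=\eit\vec y$. For completeness we recall why. Let
$\vec y=\vec x+\vec\delta_k$ with $i_k=i$, and let $j$ run over the indices
with $i_j=i$. Then $\sigma_j(\vec y)-\sigma_j(\vec x)$ is $2$, $1$ or $0$
according as $j<k$, $j=k$ or $j>k$. So each of the conditions
$k=\min M^{(i)}(\vec x)$ and $k=\max M^{(i)}(\vec y)$ says that
$\sigma_k(\vec x)>\sigma_j(\vec x)$ for $j<k$ and
$\sigma_k(\vec x)\geq\sigma_j(\vec x)$ for $j>k$.

We call the unordered pairs $\{\vec x,\fit\vec x\}=\{\eit\vec y,\vec y\}$
{\it edges}. The two ends of an edge differ in a single coordinate $k$. By
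the definition of $\fit$ at one end and of $\eit$ at the other,
\begin{equation}\label{edge}
\sigma_k\geq\sigma_j\ \text{ at both ends, for every $j$ with $i_j=i_k$.}
\end{equation}

\subsection{The Kashiwara embedding}

By its definition \cite{K1}, $B(\infty)$ consists of the elements obtained
from its highest element $u_\infty$ by applying the operators $\fit$.
Kashiwara's embedding theorem (\cite[\S2.2]{K2}, written in the present
coordinates in \cite[\S2.4]{NZ}) states that there is a unique embedding of
crystals $\Psi_\io:B(\infty)\hookrightarrow\ZZ^\infty_\io$, commuting with
all $\eit$ and $\fit$, such that $\Psi_\io(u_\infty)=\vec0$. This is the
definition of the map whose image we are to describe. We use it only through
the immediate consequence
\begin{equation}\label{image}
\im(\Psi_\io)=\{\tilde f_{j_l}\cdots\tilde f_{j_1}\vec0:\
l\geq0,\ j_1,\dots,j_l\in I\}.
\end{equation}

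\section{Polyhedral Realization of $B(\infty)$}

\subsection{The transformations $S_k$}

For $k\geq1$, let $\kp$ and $\km$ be the positions of the next and of the
previous occurrence of $i_k$ in $\io$, with $\km=0$ if there is no previous
one. Put $\beta_k=\sigma_k-\sigma_{\kp}$ and $\beta_0=0$. For a linear form
$\vp=\sum_j\vp_jx_j$ on $\QQ^\infty$, define
\begin{equation}\label{Sk}
S_k\vp=\begin{cases}
\vp-\vp_k\beta_k&\text{if }\vp_k>0,\\
\vp-\vp_k\beta_{\km}&\text{if }\vp_k\leq0.
\end{cases}
\end{equation}
Let $\Xi_\io$ be the smallest set of forms that contains the coordinates
$x_j$ and is stable under all $S_k$, and let
\[
\Sigma_\io=\{\vec x\in\ZZ^\infty:\ \vp(\vec x)\geq0\text{ for all }
\vp\in\Xi_\io\}.
\]
The points of $\Sigma_\io$ have nonnegative coordinates, because
$x_j\in\Xi_\io$. The {\it positivity assumption} is
\begin{equation}\label{pos}
\vp_k\geq0\quad\text{whenever $\vp\in\Xi_\io$ and $\km=0$.}
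\end{equation}

\subsection{Main theorem}

\begin{thm}[Nakashima--Zelevinsky {\cite[Theorem 3.1]{NZ}}]\label{main}
If $\io$ satisfies {\rm(\ref{seq})} and {\rm(\ref{pos})}, then
$\im(\Psi_\io)=\Sigma_\io$.
\end{thm}

\noindent{\sl Proof.}
For $\vp\in\Xi_\io$ and $k\geq1$, put $k'=\kp$ if $\vp_k\geq0$, and $k'=\km$
if $\vp_k<0$. By (\ref{pos}) we have $k'\geq1$. Hence $i_{k'}=i_k$, and
(\ref{Sk}) reads
\begin{equation}\label{one}
S_k\vp=\vp-|\vp_k|\,(\sigma_k-\sigma_{k'}).
\end{equation}
By (\ref{sigma}), the coefficient of $x_k$ in $\sigma_k-\sigma_{k'}$ is $1$
for $k'=\kp$ and $-1$ for $k'=\km$. So $S_k\vp$ does not involve $x_k$.

Let $\{\vec u,\vec v\}$ be an edge with $\vec u\in\Sigma_\io$, and let $k$
be the coordinate in which its ends differ. For every $\vp\in\Xi_\io$,
\begin{equation}\label{line}
\vp(\vec v)\ \geq\ (S_k\vp)(\vec v)\ =\ (S_k\vp)(\vec u)\ \geq\ 0 .
\end{equation}
The first inequality is (\ref{one}) with (\ref{edge}), and the last holds
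because $S_k\vp\in\Xi_\io$. Thus no edge leaves $\Sigma_\io$.

As $\vec0\in\Sigma_\io$, (\ref{image}) gives
$\im(\Psi_\io)\subset\Sigma_\io$. Conversely, let
$\vec0\neq\vec x\in\Sigma_\io$, let $j$ be the largest index with $x_j\neq0$,
and put $i=i_j$. Then $\sigma_j(\vec x)=x_j>0$, so $\eit\vec x\neq0$. This
neighbor of $\vec x$ lies in $\Sigma_\io$ and has a smaller sum of
coordinates. By induction on that sum it lies in $\im(\Psi_\io)$, and
therefore so does $\vec x=\fit\eit\vec x$. \qed

\subsection{Remarks on the positivity assumption}

(a) The proof has a geometric reading. The inequalities
$\sigma_k\geq\sigma_{\kp}$ and $\sigma_k\geq\sigma_{\km}$ cut each line
parallel to the $k$-th axis in a segment, possibly empty, which contains all
the edges on that line. If $\km=0$, the second inequality is absent and the
segment is a ray. Formula (\ref{Sk}) is the formula for the minimum of $\vp$
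on this segment, and (\ref{pos}) says that the minimum exists on the rays
too. The identification of $S_k\vp$ with the value of $\vp$ at an endpoint
already occurs, for another purpose, in the proof of \cite[Lemma 3.4]{NZ}.

\medskip
\noindent
(b) The assumption cannot be weakened, as is known from \cite[\S3.3]{NZ}.
If $\km=0$, then $\vec\delta_k=\tilde f_{i_k}\vec0$ lies in the image, and
$\vp(\vec\delta_k)=\vp_k$. So the conclusion of Theorem \ref{main} implies
(\ref{pos}). A sequence violating (\ref{pos}) is given in \cite[\S6]{N}.

\section{$B(\lambda)$-case}

This section is not needed for Theorem \ref{main}. It shows that
(\ref{line}) also proves the main result of \cite{N}.

Let $\lambda$ be a dominant integral weight, let $\io$ satisfy (\ref{seq}),
and put
\[
\sigma_0^{(i)}(\vec x)=-\langle h_i,\lambda\rangle
+\sum_{j\geq1}\langle h_i,\alpha_{i_j}\rangle x_j .
\]
The crystal $\ZZ^\infty_\io[\lambda]$ of \cite[\S4.1]{N} has the operators
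of Section 2 with two changes: $\fit\vec x=0$ unless
$\sigma^{(i)}(\vec x)>\sigma_0^{(i)}(\vec x)$, and $\eit\vec x=0$ unless
$\sigma^{(i)}(\vec x)\geq\sigma_0^{(i)}(\vec x)$. By \cite[\S3.1]{N}, the
highest weight crystal $B(\lambda)$ has an embedding
$\Psi_\io^{(\lambda)}$ into it, commuting with all $\eit$ and $\fit$, that
sends the highest element to $\vec0$. Its image is therefore the set of
lattice points reached from $\vec0$ by the $\fit$.

When $\km=0$, read $\sigma_{\km}$ as $\sigma_0^{(i_k)}$. With this
convention the right side of (\ref{one}) makes sense for every affine
function $\vp$, and it is Nakashima's $\widehat S_k\vp$. Let
$\Xi_\io[\lambda]$ be the smallest set of affine functions that is stable
under all $\widehat S_k$ and contains the $x_j$ and the functions
$\sigma_k-\sigma_0^{(i_k)}$ with $\km=0$. Let $\Sigma_\io[\lambda]$ be the
set of lattice points at which all its members are nonnegative.

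\begin{thm}[Nakashima {\cite[\S4.2]{N}}]
If $\vec0\in\Sigma_\io[\lambda]$, then
$\im(\Psi_\io^{(\lambda)})=\Sigma_\io[\lambda]$.
\end{thm}

\noindent{\sl Proof.}
The coefficient of $x_k$ in $\sigma_0^{(i_k)}$ is $2$, so $\widehat S_k\vp$
never involves $x_k$. At both ends of an edge of $\ZZ^\infty_\io[\lambda]$
parallel to the $k$-th axis we have (\ref{edge}) and also
$\sigma_k\geq\sigma_0^{(i_k)}$. Hence (\ref{line}) holds with
$\widehat S_k$, and no edge leaves $\Sigma_\io[\lambda]$. The additional
generators of $\Xi_\io[\lambda]$ give $\sigma^{(i)}\geq\sigma_0^{(i)}$ on
$\Sigma_\io[\lambda]$, so the $\eit$ act on this set as in Section 2. The
last paragraph of the proof of Theorem \ref{main} now applies unchanged.
\qed

\end{document}
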